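\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\cD{\mathcal{D}}
\def\cM{\mathcal{M}}
\def\cQ{\mathcal{Q}}
\def\cX{\mathcal{X}}
\def\eps{\varepsilon}
\def\lam{\lambda}
\def\ONE{\mathbf{1}}
\def\sL{\sqrt{L}}
\def\tB{\tilde{B}}
\def\tF{\tilde{F}}
\def\HS{{\rm HS}}
\def\pf{\noindent{\bf Proof.} }
\newcommand{\pfof}[1]{\noindent{\bf Proof of #1.} }
\def\epf{\qed\smallskip}

\begin{document}

\title[Band limited orthonormal bases]
{Orthonormal bases of band limited wavelets\\ generated by a heat kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Orthonormal bases of band limited wavelets are constructed for every non-negative self-adjoint operator on a doubling metric measure space whose heat kernel has a small time Gaussian upper bound. The wavelets decay like $e^{-\omega}$ for any prescribed concave $\omega$ with $\int_1^\infty\omega(t)t^{-2}dt<\infty$, and this condition is sharp. They characterize the associated Besov and Triebel-Lizorkin spaces for all indices and satisfy Jackson and Bernstein estimates for $n$-term approximation. The frequency bands can be made arbitrarily narrow if the operator has local quasimodes, but not in general. As an application, the continuous functions on a sphere of any dimension have an orthonormal polynomial Schauder basis of optimal degree.
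\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Meyer's wavelets on $\R^n$ \cite{Me} form an orthonormal basis, are band limited, and decay rapidly. As a result, one system describes all Besov and Triebel-Lizorkin spaces without redundancy. In general geometries the substitute has been a frame. Kerkyacharian and Petrushev \cite{KP}, continuing \cite{CKP}, treated operators whose heat kernel has Gaussian bounds, H\"older continuity and the Markov property. They constructed a pair of dual frames with band limited elements decaying like $\exp(-\kappa t^\beta)$, $\beta<1$, and decomposed the associated function spaces with them. Our purpose is to replace these frames by an orthonormal basis, with optimal decay and under fewer assumptions. We use the following {\bf setting}.

I. $(M,\rho)$ is a locally compact metric space and $\mu$ is a Radon measure on it. With $|E|:=\mu(E)$, we assume the {\em doubling condition}
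\begin{equation}\label{doubling}
0<|B(x,2r)|\le c_0|B(x,r)|<\infty,\qquad x\in M,\ r>0,
\end{equation}
where $c_0>1$, and we set $d:=\log_2c_0$.

II. $L$ is a non-negative self-adjoint operator on $L^2=L^2(M,\mu)$, and $e^{-tL}$ has a kernel with the {\em Gaussian upper bound}
\begin{equation}\label{gauss}
|p_t(x,y)|\le\frac{C^\star\exp\{-c^\star\rho^2(x,y)/t\}}{\sqrt{|B(x,\sqrt t)||B(y,\sqrt t)|}},\qquad 0<t\le1.
\end{equation}

H\"older continuity, the Markov property, reverse doubling and non-collapsing are not assumed. Thus {\bf the examples} include all those of \cite{KP} (manifolds, Lie groups, divergence form operators, the Jacobi operator), as well as Schr\"odinger operators with non-negative potentials and magnetic fields.

Write $F_\lam:=\ONE_{[0,\lam]}(\sL)$ and $\Sigma_\lam:=F_\lam L^2$. A {\em weight} is a continuous, increasing, concave function $\omega$ on $[0,\infty)$ with $\omega(0)=0$ and $\omega(t)/\log t\to\infty$. It is {\em admissible} if
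\begin{equation}\label{logint}
\int_1^\infty\frac{\omega(t)}{t^2}\,dt<\infty.
\end{equation}
Let $b>1$, $\lam_0\ge1$ and $\lam_j:=\lam_0b^j$. Consider an orthonormal basis $\{\psi_\xi\}_{\xi\in\cX}$ of $L^2$ whose index set is a disjoint union of levels $\cX_j$, $j\ge0$. Each $\xi\in\cX_j$ has a center $x_\xi\in M$ and a ball $B_\xi:=B(x_\xi,1/\lam_j)$. We call it an {\bf $(\omega,b)$-basis} if the following hold for all $j$ and $\xi\in\cX_j$.

$\bullet$ {\em Spectral localization}:
\begin{equation}\label{W1}
\psi_\xi\in\Sigma_{\lam_{j+1}},\quad\hbox{and}\quad\psi_\xi\perp\Sigma_{\lam_{j-1}}\ \hbox{ if } j\ge1.
\end{equation}

$\bullet$ {\em Space localization}: for every $m\ge0$,
\begin{equation}\label{W2}
|L^m\psi_\xi(x)|\le c_m\lam_j^{2m}|B_\xi|^{-1/2}\exp\{-\omega(\lam_j\rho(x,x_\xi))\}.
\end{equation}

$\bullet$ {\em Separation}: for every $z\in M$,
\begin{equation}\label{W3}
\#\{\xi\in\cX_j:\rho(z,x_\xi)<1/\lam_j\}\le c.
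\end{equation}

Our {\bf main result} (Theorem~\ref{thm:main}) is that an $(\omega,b)$-basis exists for every admissible $\omega$ and every $b\ge b_0$, where $b_0$ depends only on $c_0,C^\star,c^\star$. The spectral localization is the same as that of the frames in \cite{KP}, where $b$ is also a large constant. Condition \eqref{logint} cannot be relaxed even on $\R$ (Proposition~\ref{prop:sharp}).

The coefficient map is an isomorphism of each classical and nonclassical Besov and Triebel-Lizorkin space of \cite{KP} {\em onto} its sequence space (Theorem~\ref{thm:BF}). The basis also satisfies the Bernstein estimate
$$
\|g\|_{\tB^s_{\tau\tau}}\le cn^{s/d}\|g\|_p,\qquad 1/\tau=s/d+1/p,\quad 1<p<\infty,
$$
for all $n$-term sums $g$ (Theorem~\ref{thm:nonlinear}). This estimate is posed as an open problem in \cite[\S6]{KP} for the frame constructed there. We prove it for the basis and make no claim about that frame.

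It is natural to ask whether every $b>1$ is allowed. This is true if $L$ has local quasimodes at all high frequencies (Theorem~\ref{thm:narrow}), as it does on compact manifolds and stratified groups. It is false in general, by a magnetic example (Theorem~\ref{thm:counter}). That example is not Markovian, and we have not decided whether all $b>1$ are allowed under the full hypotheses of \cite{KP}. Narrow bands yield orthonormal Schauder bases of optimal degree for the continuous functions on compact manifolds (Theorem~\ref{thm:schauder}).

Let us compare this with {\bf earlier work}. The theory of \cite{KP} was carried over to homogeneous spaces in \cite{GKKP}. The function spaces were developed under Gaussian bounds alone in \cite{BBD}, with atomic decompositions. Band limited Parseval frames are known when products of band limited functions are band limited \cite{KP,Bui}. Smooth Parseval frames that are not band limited exist on all manifolds \cite{BDK}. The known bases in such geometries have limited smoothness: see \cite{CF} for compact manifolds, \cite{Le} for stratified groups, and \cite{AH} for H\"older continuous orthonormal wavelets on spaces of homogeneous type. Sub-exponential decay was obtained for band limited wavelets on $\R$ in \cite{DH}, and for frames built on classical orthogonal expansions in \cite{IPX}. Orthonormal polynomial Schauder bases of optimal degree were found, following work of Privalov, on the circle \cite{LS} and on the interval \cite{KPS,Sk,PS}. To our knowledge, Theorems~\ref{thm:main} and \ref{thm:schauder} are new already for the two-dimensional sphere.

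Our method does not use sampling. We place a projection of Haar type approximately between $F_\lam$ and $F_{K\lam}$, correct it so that it lies exactly between two spectral projections, and transport its obvious basis. The tools are classical: Christ's cubes \cite{Ch}, conjugation by weights as in Combes and Thomas \cite{CT}, inversion of localized operators as in Jaffard \cite{Ja}, and Kato's comparison of nearby projections.

\smallskip\noindent
{\bf The organization} is as follows. \S2 contains background and \S3 an algebra of localized operators. The bases are constructed in \S4. Narrow bands are treated in \S5 and sharpness in \S6. \S7 is devoted to function spaces and nonlinear approximation.

\smallskip\noindent
{\bf Notation.} Projections are orthogonal. We write $\|\cdot\|$ for Hilbert space and operator norms, and $\ONE_A$ also for multiplication by the indicator of $A$. Pointwise estimates hold almost everywhere. The constants $c,\kappa>0$ may change from line to line. They may depend on $\omega$ and $b$, but never on the scale or the location.

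\section{Background}

\subsection{Consequences of the doubling condition}
From \eqref{doubling} we have $|B(x,tr)|\le c_0t^d|B(x,r)|$ for $t\ge1$, and therefore
\begin{equation}\label{D2}
|B(x,r)|\le c_0(1+\rho(x,y)/r)^d|B(y,r)|.
\end{equation}
A ball of radius $t\delta$ contains at most $c(1+t)^d$ points of a $\delta$-separated set. A maximal $\delta$-separated set $Y$ will be called a {\em $\delta$-net}. It comes with a Borel partition $\{A_y\}_{y\in Y}$ of $M$ such that $B(y,\delta/2)\subset A_y\subset B(y,\delta)$.

Let $\cM$ be the Hardy-Littlewood maximal operator and $\cM_rf:=(\cM|f|^r)^{1/r}$. Summation over annuli gives
\begin{equation}\label{max}
\int_M\frac{|f(y)|^r\,d\mu(y)}{|B(y,\delta)|(1+\rho(x,y)/\delta)^{2d+1}}\le c\,\cM_rf(x)^r.
\end{equation}
If $r<\min\{p,q\}$, then $\cM_r$ is bounded on $\ell^q(L^p)$. If also $p<\infty$, it is bounded on $L^p(\ell^q)$ by the Fefferman-Stein inequality \cite{GLY}.

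We use Christ's cubes \cite[Theorem 11]{Ch} in the following form. For each $\delta>0$ there is a family $\cQ_\delta$ of disjoint open sets covering $M$ up to a null set, and $\cQ_{\delta'}$ refines $\cQ_\delta$ if $\delta'\le\delta$. Each $Q\in\cQ_\delta$ has diameter at most $\delta$, contains a ball of radius $\delta/c$, and satisfies
\begin{equation}\label{thin}
|\{x\in Q:\rho(x,M\setminus Q)\le t\delta\}|\le ct^\gamma|Q|,\qquad t>0.
\end{equation}
Here $c,\gamma>0$ depend only on $c_0$.

\subsection{Consequences of the Gaussian bound}
An operator $T$ has {\em propagation at most $r$} if $\ONE_AT\ONE_{A'}=0$ whenever $\rho(A,A')>r$. By \eqref{doubling} and \eqref{gauss} alone, $\cos(t\sL)$ has propagation at most $\tilde c|t|$, where $\tilde c$ depends only on $c^\star$; see \cite[\S2.5]{KP} and \cite{CS}. For even Schwartz functions $g$ we combine this with
\begin{equation}\label{wave}
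g(\delta\sL)=\frac1{2\pi}\int_\R\hat g(t)\cos(t\delta\sL)\,dt.
\end{equation}

If $0<\delta\le1$ and $g$ is a Borel function with $|g(t)|\le(1+t)^{-d}$ for $t\ge0$, then the Hilbert-Schmidt norm obeys
\begin{equation}\label{HS}
\|\ONE_Ag(\delta\sL)\|_\HS^2\le c\int_A|B(x,\delta)|^{-1}d\mu(x).
\end{equation}
Indeed, this bound holds for $e^{-\delta^2L}$ by \eqref{gauss}. It holds for $F_{1/\delta}$, which is the product of $e^{-\delta^2L}$ and an operator of norm at most $e$. Now split $g$ dyadically and use $|B(x,\delta)|\le c_02^{kd}|B(x,2^{-k}\delta)|$.

\subsection{Cut-off functions}
The next lemma is a form of Ingham's construction \cite{In}.

\begin{lemma}\label{lem:cutoff}
Let $\omega$ be admissible. There is an admissible $w$ with $w(t)\ge\sqrt t$ and $w(t)/\omega(t)\to\infty$. For each $\beta>1$ there are even real functions $\theta,\vartheta\in C^\infty(\R)$, supported in $[-\beta,\beta]$, such that $0\le\theta\le1$,
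$$
\theta(t)=1,\ \ \vartheta(t)=t^2\ \hbox{ on }[-1,1],\qquad |\hat\theta(t)|+|\hat\vartheta(t)|\le ce^{-w(|t|)}\ \hbox{ on }\R.
$$
\end{lemma}

\pf Choose $0<\eps_k\le2^{-k}$ with $\int_1^\infty\min\{\omega(t),\eps_kt\}t^{-2}dt\le2^{-k}$, and set $w(t):=\sqrt t+\sum_{k\ge1}\min\{\omega(t),\eps_kt\}$. Since \eqref{logint} forces $\omega(t)=o(t)$, each summand equals $\omega(t)$ for large $t$. So $w$ has the stated properties.

The numbers $a_k:=e/w^{-1}(k)$ are summable, because $\int_1^\infty t^{-1}dw(t)<\infty$. Take $k_0$ with $\sum_{k\ge k_0}a_k\le\eps:=(\beta-1)/2$. Let $h$ be the convolution of the uniform probability densities on $[-a_k,a_k]$, $k\ge k_0$. Then
$$
|\hat h(t)|\le\prod_{k\ge k_0}\min\{1,(a_k|t|)^{-1}\}\le e^{k_0-w(|t|)}.
$$
With $J:=[-1-\eps,1+\eps]$ and $v:=\int t^2h(t)dt$, take $\theta:=\ONE_J*h$ and $\vartheta:=((t^2-v)\ONE_J)*h$. \epf

In \S\S3--5 an admissible $\omega$ and the corresponding $w$ are fixed. By concavity, $w$ is subadditive and $w(Kt)\le Kw(t)$ for $K\ge1$.

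\section{The algebra of local operators}

A {\em lattice} is a countable set $X$ together with centers $x_\xi\in M$, $\xi\in X$, which need not be distinct. A function on $M$ acts on $\ell^2(X)$ as multiplication by its values at the centers. In particular, propagation makes sense for operators between any two spaces of the form $L^2$ or $\ell^2(X)$. All operators below are of this kind.

\begin{definition}
Set $\|T\|_{\kappa,\delta}:=\sup_\phi\|e^{\kappa\phi}Te^{-\kappa\phi}\|$, where $\phi$ ranges over the bounded real functions with $|\phi(x)-\phi(y)|\le w(\rho(x,y)/\delta)$. We call $T$ {\rm local} at scale $\delta$ if $\|T\|_{\kappa,\delta}\le c$ for some $\kappa,c>0$.
\end{definition}

Statements about locality are always quantitative. The constants in the conclusion depend on the constants in the hypothesis, but not on $\delta$.

\subsection{Functional calculus}

\begin{lemma}\label{lem:algebra}
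$(a)$ Sums, products and adjoints of local operators are local. Locality is preserved if $\delta$ is changed by a bounded factor.

$(b)$ If $T$ has propagation at most $R\delta$, then $\|T\|_{\kappa,\delta}\le3e^{2\kappa(w(R)+1)}\|T\|$.

$(c)$ If $T$ is local and $\eps>0$, there is $T'$ of propagation at most $c_\eps\delta$ with $\|T-T'\|\le\eps$. If $T$ is self-adjoint, so is $T'$.

$(d)$ Let $T$ be local and self-adjoint with $\|T^{-1}\|\le c$. Then $\ONE_{(0,\infty)}(T)$ is local, and so is $T^{-1/2}$ if $T\ge0$.

$(e)$ The operators $\theta(\delta\sL)$ and $\vartheta(\delta\sL)$ are local.
\end{lemma}

\pf (a) The norm $\|\cdot\|_{\kappa,\delta}$ is submultiplicative, invariant under adjoints, and nondecreasing in $\kappa$. A change of scale is absorbed into $\kappa$, since $w(Kt)\le Kw(t)$.

(b) Put $h:=w(R)+1$ and $A_k:=\{kh\le\phi<(k+1)h\}$. Then $\ONE_{A_k}T\ONE_{A_l}=0$ for $|k-l|\ge2$. After conjugation, each of the three remaining diagonals has norm at most $e^{2\kappa h}\|T\|$.

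(c) Taking for $\phi$ truncations of $w(\rho(\cdot,A')/\delta)$, we get
$$
\|\ONE_AT\ONE_{A'}\|\le ce^{-\kappa w(\rho(A,A')/\delta)}.
$$
For a $\delta$-net, let $T':=\sum_{\rho(y,y')\le R\delta}\ONE_{A_y}T\ONE_{A_{y'}}$. Since $w(t)\ge\sqrt t$, Schur's test shows that $\|T-T'\|\to0$ uniformly as $R\to\infty$.

(d) Suppose $T\ge0$ and put $S:=I-T/\|T\|$, so that $\|S\|\le q<1$. The three lines theorem for $z\mapsto e^{z\phi}Se^{-z\phi}$ gives
$$
\|S\|_{t\kappa,\delta}\le\|S\|^{1-t}\|S\|_{\kappa,\delta}^t\le(1+q)/2
$$
for small $t>0$. Hence the binomial series for $(I-S)^{-1/2}$ converges in $\|\cdot\|_{t\kappa,\delta}$. For general $T$ use $2\cdot\ONE_{(0,\infty)}(T)=I+T(T^2)^{-1/2}$.

(e) By \eqref{wave} and (b), $\|g(\delta\sL)\|_{\kappa,\delta}\le c\int|\hat g(t)|e^{2\kappa w(\tilde c|t|)}dt$. For $g=\theta,\vartheta$ this is finite when $\kappa$ is small. \epf

\subsection{Pointwise estimates}
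Write $\phi_x(y):=w(\rho(x,y)/\delta)$.

\begin{lemma}\label{lem:point}
Let $\delta\le1$ and let $T$ be a local operator with values in $\Sigma_{K/\delta}$. There is $\kappa>0$ such that, for all $m\ge0$ and all $u$,
\begin{equation}\label{point}
|L^mTu(x)|\le c_m\delta^{-2m}|B(x,\delta)|^{-1/2}\|e^{-\kappa\phi_x}u\|.
\end{equation}
If $T$ is an isometry defined on $\ell^2(X)$, then the functions $\psi_\xi:=Te_\xi$ satisfy \eqref{W2} and \eqref{W3} with $1/\delta$ in place of $\lam_j$.
\end{lemma}

\pf The operator $A:=K^2\vartheta(\delta\sL/K)$ is local and equals $\delta^2L$ on $\Sigma_{K/\delta}$. Hence $\delta^{2m}L^mT=e^{-\delta^2L}A^me^AT$, and $\|A^me^AT\|_{\kappa,\delta}\le c_m$ with $\kappa$ independent of $m$. By the Cauchy-Schwarz inequality,
$$
\delta^{2m}|L^mTu(x)|\le\|e^{\kappa\phi_x}p_{\delta^2}(x,\cdot)\|\,\|e^{-\kappa\phi_x}A^me^ATu\|.
$$
The first factor is at most $c|B(x,\delta)|^{-1/2}$, by \eqref{gauss} and $w(t)\le c(1+t)$. The second is at most $c_m\|e^{-\kappa\phi_x}u\|$, as one sees by truncating $\phi_x$. This proves \eqref{point}.

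Take $u=e_\xi$. Then \eqref{D2} and $e^{-\kappa w(t)}\le c(1+t)^{-d}e^{-\omega(t)}$ give \eqref{W2}. Consequently, for some $R$, at least half of $\int|\psi_\xi|^2$ comes from $B(x_\xi,R\delta)$. The $\psi_\xi$ are orthonormal in $\Sigma_{K/\delta}$. So the number of centers in $B(z,\delta)$ is at most $2\|\ONE_{B(z,(R+1)\delta)}F_{K/\delta}\|_\HS^2$, which is bounded by \eqref{HS}. \epf

If $p_t$ has the H\"older continuity assumed in \cite{KP}, the same proof with $p_{\delta^2}(x,\cdot)-p_{\delta^2}(x',\cdot)$ shows that the $\psi_\xi$ inherit it.

We also need the standard estimate \cite[Theorem 3.1]{KP}: for even $g\in C_0^\infty(\R)$, $\delta\le1$ and all $N$,
\begin{equation}\label{kernel}
|g(\delta\sL)(x,y)|\le c_N\big(|B(x,\delta)||B(y,\delta)|\big)^{-1/2}(1+\rho(x,y)/\delta)^{-N}.
\end{equation}
It holds in our setting. To see this, write $g(\delta\sL)=e^{-\delta^2L}\tilde g(\delta\sL)e^{-\delta^2L}$ with $\tilde g(t):=e^{2t^2}g(t)$. The proof of Lemma~\ref{lem:algebra}(b),(e) applies to $\tilde g$ with $\log(1+t)$ in place of $w$ and $\kappa=N$. Then use \eqref{gauss} on both sides.

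\section{Construction of bases}

\begin{theorem}\label{thm:main}
There is $b_0$, depending only on $c_0,C^\star,c^\star$, such that an $(\omega,b)$-basis exists for every $b\ge b_0$, every $\lam_0\ge1$ and every admissible $\omega$. If $L$ commutes with complex conjugation, the basis can be chosen real-valued.
\end{theorem}

\subsection{Free projections}
A projection $\Pi$ is {\em free} at scale $\delta$ if $\Pi=UU^*$ for a local isometry $U$ defined on $\ell^2$ of some lattice. An operator is {\em block diagonal} if it commutes with the indicators of a countable partition of $M$ into sets of diameter at most $c\delta$.

\begin{lemma}\label{lem:free}
$(a)$ Block diagonal projections are free. The sum of two mutually orthogonal free projections is free.

$(b)$ If $\Pi$ is free and $\Pi'$ is a local projection with $\|\Pi-\Pi'\|\le1/2$, then $\Pi'$ is free.
\end{lemma}

\pf (a) Choose an orthonormal basis for the range of each block, with centers in that block, and use Lemma~\ref{lem:algebra}(b). For a sum, take the disjoint union of the lattices.

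(b) Let $\Pi=UU^*$ and $V:=\Pi'U$. Then $\|Va\|\ge\|a\|/2$, so $V(V^*V)^{-1/2}$ is a local isometry by Lemma~\ref{lem:algebra}(d). If $f=\Pi'f$ is orthogonal to its range, then $\Pi f=0$. Hence $\|f\|=\|(\Pi'-\Pi)f\|\le\|f\|/2$ and $f=0$. \epf

For self-adjoint $T$ write $[T]:=\ONE_{(1/2,\infty)}(T)$. If $E$ is a projection and $\|T-E\|\le\eps\le1/4$, then the spectrum of $T$ lies within $\eps$ of $\{0,1\}$. Therefore
\begin{equation}\label{round}
\|[T]-E\|\le2\eps,
\end{equation}
and $[T]$ is local if $T$ is. The next lemma turns approximate spectral localization into exact localization.

\begin{lemma}\label{lem:exact}
Let $E$ be a local projection and let $0\le\Theta_1,\Theta_2\le I$ be local. Suppose that
$$
\|(I-E)\Theta_1\|\le\eps,\qquad\|E(I-\Theta_2)\|\le\eps,\qquad\eps\le1/16.
$$
Then there is a local projection $P$ with $\|P-E\|\le8\eps$ such that $Pf=f$ whenever $\Theta_1f=f$, and $Pf=0$ whenever $\Theta_1f=\Theta_2f=0$.
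\end{lemma}

\pf Set
$$
T:=I-(I-\Theta_1)(I-\Theta_2E\Theta_2)(I-\Theta_1).
$$
Both $\Theta_2E\Theta_2-E$ and $(I-\Theta_1)(I-E)(I-\Theta_1)-(I-E)$ have norm at most $2\eps$. Hence $\|T-E\|\le4\eps$. Also $Tf=f$ in the first case of the statement and $Tf=0$ in the second. Take $P:=[T]$. \epf

\subsection{Projections of Haar type}

\begin{proposition}\label{prop:haar}
For each $0<\eps<1$ there is $K=K(\eps,c_0,C^\star,c^\star)\ge1$ with the following property. For every $\lam\ge1$ there is a projection $E$, block diagonal with respect to $\cQ_{1/\lam}$, such that
$$
\|(I-E)F_\lam\|\le\eps\quad\hbox{and}\quad\|E(I-F_{K\lam})\|\le\eps.
$$
\end{proposition}

\pf Let $\delta:=1/\lam$. Let $g:=\hat h^2$, where $h$ is a smooth even probability density. Take the support of $h$ so small that $g\ge1/2$ on $[-1,1]$ and that $g(r\sL)$ has propagation at most $r$ for all $r>0$. Note that $0\le g\le1=g(0)$. Set
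$$
G:=g(\delta\sL),\qquad D:=\sum_{Q\in\cQ_\delta}\ONE_QG\ONE_Q.
$$
Call two cubes neighbors if their distance is at most $\delta$. Each $Q$ has at most $N=N(c_0)$ neighbors, including itself; let $Q^*$ be their union.

With $f_Q:=\ONE_Qf$, the number $\langle Gf_Q,f_{Q'}\rangle$ vanishes unless $Q$ and $Q'$ are neighbors. As $G\ge0$, its modulus is at most $\frac12\langle Gf_Q,f_Q\rangle+\frac12\langle Gf_{Q'},f_{Q'}\rangle$. Hence
$$
F_\lam\le2G\le2ND.
$$
Let $\tau:=\eps^2/(2N)$ and $E:=\ONE_{(\tau,\infty)}(D)$. Then $E$ is block diagonal and $\|F_\lam(I-E)\|^2\le2N\tau=\eps^2$.

Since $E$ is the product of $D$ and an operator of norm at most $1/\tau$, it remains to make $\|(I-F_{K\lam})D\|\le\eps\tau$. For $0<t<1$ let $H:=g(t\delta\sL)$. We have
\begin{equation}\label{split}
(I-H)D=\sum_Q\ONE_Q(I-H)G\ONE_Q+\sum_Q(\ONE_QH-H\ONE_Q)G\ONE_Q.
\end{equation}
The first sum has norm at most $\sup_u(1-g(tu))g(u)$, which tends to $0$ with $t$.

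Let $Z$ be the union of the layers $\{x\in Q:\rho(x,M\setminus Q)\le2t\delta\}$. Since $H$ has propagation at most $t\delta$, each commutator $\ONE_QH-H\ONE_Q$ annihilates the functions that vanish on $Z$. By \eqref{HS} and \eqref{thin}, the term of the second sum with index $Q$ has norm at most
$$
2\|\ONE_{Z\cap Q^*}G\|_\HS\le ct^{\gamma/2}.
$$
This term maps $L^2(Q)$ into $L^2(Q^*)$, and the sets $Q^*$ overlap at most $N$ times. So the whole second sum in \eqref{split} has norm at most $ct^{\gamma/2}$. Finally, since $\|D\|\le1$,
$$
\|(I-F_{K\lam})D\|\le\|(I-H)D\|+\sup_{u\ge K}g(tu).
$$
Choose first $t$ small and then $K$ large. \epf

\subsection{Completion of the construction}
We shall produce projections $P_j$, $j\ge0$, such that, with $P_{-1}:=0$ and uniformly in $j$,
\begin{equation}\label{MRA}
F_{\lam_j}\le P_j\le F_{\lam_{j+1}},\qquad P_j-P_{j-1}\ \hbox{ is free at scale }1/\lam_j.
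\end{equation}
This suffices. Indeed, the $P_j$ increase strongly to $I$. If $P_j-P_{j-1}=U_jU_j^*$ with $U_j$ a local isometry on $\ell^2(\cX_j)$, then the functions $\psi_\xi:=U_je_\xi$ form an orthonormal basis satisfying \eqref{W1}. Lemma~\ref{lem:point} gives \eqref{W2} and \eqref{W3}.

\smallskip
\pfof{Theorem~\ref{thm:main}}
Take $\eps=1/64$ in Proposition~\ref{prop:haar} and set $b_0:=4K$. Let $E_j$ be the projection obtained there for $\lam=2\lam_j$. With $\beta=2$ in Lemma~\ref{lem:cutoff}, apply Lemma~\ref{lem:exact} to
$$
E_j,\qquad\Theta_1=\theta(\sL/\lam_j),\qquad\Theta_2=\theta\big(\sL/(2K\lam_j)\big).
$$
We get a local projection $P_j$ with
$$
F_{\lam_j}\le P_j\le F_{4K\lam_j}\le F_{\lam_{j+1}},\qquad\|P_j-E_j\|\le1/8.
$$
Thus $P_j-P_{j-1}$ is a local projection within $1/4$ of $E_j-E_{j-1}$, where $E_{-1}:=0$. The latter operator is block diagonal, because the cubes are nested. By \eqref{round}, the block diagonal projection $[E_j-E_{j-1}]$ is within $1/2$ of $P_j-P_{j-1}$. Now Lemma~\ref{lem:free} gives \eqref{MRA}.

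If $L$ commutes with conjugation, so do all the operators above, provided we choose real bases in Lemma~\ref{lem:free}(a). \epf

\section{Bases with narrow frequency bands}

We say that $L$ has {\em local quasimodes} if for every $\eps>0$ there are $R,\lam_*\ge1$ with the following property. For all $\lam\ge\lam_*$ and $x\in M$, some nonzero $u\in D(L)$ vanishes outside $B(x,R/\lam)$ and satisfies
\begin{equation}\label{quasi}
\|(L-\lam^2)u\|\le\eps\lam^2\|u\|.
\end{equation}

The Laplacian of a closed Riemannian manifold has local quasimodes. In normal coordinates at $x$, take $u(y)=\chi(\lam y/R)\cos(\lam y_1)$ with a bump function $\chi$. Then \eqref{quasi} holds with $\eps=c(R^{-1}+R^2\lam^{-2})$. So does a sub-Laplacian on a stratified group. Its spectrum is $[0,\infty)$ and $C_0^\infty$ is a core, so one can dilate and translate a single function.

\begin{theorem}\label{thm:narrow}
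Suppose $L$ has local quasimodes. Then for every $b>1$ and every admissible $\omega$ there is an $(\omega,b)$-basis, for some $\lam_0\ge1$. It can be chosen real-valued if $L$ commutes with complex conjugation.
\end{theorem}

\subsection{Splitting a free projection}
To cut a wide band in two, we open a spectral gap. We cut the space into bounded pieces along a sparse set, and use the quasimodes as Lagrange multipliers that decouple the pieces.

\begin{proposition}\label{prop:split}
Suppose $L$ has local quasimodes and $b>1$. There is $\lam_*$, depending only on $L$, $b$ and $w$, such that the following holds for $\lam\ge\lam_*$. Let $P'$ and $P''$ be projections with
$$
P'\le F_\lam,\qquad F_{b\lam}\le P''\le F_{K\lam},
$$
and let $P''-P'$ be free at scale $\delta:=1/\lam$. Then there is a projection $P$ with $F_\lam\le P\le F_{b\lam}$ such that $P-P'$ and $P''-P$ are free at scale $\delta$.
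\end{proposition}

\pf Write $\Pi:=P''-P'=UU^*$ with $U$ a local isometry on $\ell^2(X)$. Take $\theta$ with $\beta=b$ and set $\Phi:=2\theta(\delta\sL)-I$. Then $\Phi=I$ on the range of $P'$ and $\Phi=-I$ on the kernel of $P''$, so $\Phi$ commutes with $\Pi$. The operator $H:=U^*\Phi U$ is local and self-adjoint, $\|H\|\le1$, and $HU^*=U^*\Phi$.

Let $p(t):=((1+t)/2)^6$. Fix an absolute constant $0<\eta\le1/8$ such that $\|G-H\|\le8\eta$ implies $\|p(\pm G)-p(\pm H)\|\le2^{-6}$.

\smallskip
{\em Step 1: Inserting the quasimodes.}
Choose $t_0\in(1,b)$ with $\theta(t_0)=1/2$. For $t\ge0$, both $|2\theta(t)-1|$ and $1-\ONE_{(1,b]}(t)$ are at most $c|t^2-t_0^2|$. Also $I-\Pi\le F_\lam+I-F_{b\lam}$. So there is $\eps=\eps(b,w)$ such that \eqref{quasi} at the frequency $t_0\lam$ implies
\begin{equation}\label{small}
\|\Phi u\|\le\eta\|u\|,\qquad\|(I-\Pi)u\|\le\eta\|u\|.
\end{equation}
This $\eps$ determines $\lam_*$ and $R$. Enlarge $R$ so that, by Lemma~\ref{lem:algebra}(c), there is $V$ of propagation at most $R\delta$ with $\|V-U^*\|\le\eta$.

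Let $Y$ be a $5R\delta$-net with partition $\{A_y\}$, and let $u_y$ be a quasimode of frequency $t_0\lam$ that vanishes outside $B(y,R\delta)$. Since $Lu_y=\lim_{t\to0}2t^{-2}(u_y-\cos(t\sL)u_y)$, the function $Lu_y$ is supported in the closed ball. These balls are disjoint. Hence \eqref{quasi}, and with it \eqref{small}, holds for every $u$ in the span of the $u_y$. For such $u$,
$$
\|Vu\|\ge(1-2\eta)\|u\|,\qquad\|HVu\|\le\|U^*\Phi u\|+\eta\|u\|\le2\eta\|u\|\le3\eta\|Vu\|.
$$

The vector $Vu_y$ lies in the span of the $e_\xi$ with $x_\xi\in A_y$. By Lemma~\ref{lem:point}, the dimension of this span is at most a constant $m$. Choose an orthonormal basis of it containing $Vu_y/\|Vu_y\|$, and give all its elements the center $y$. This change of basis is a local unitary operator. So we may assume that $X=Y\sqcup X'$, that all centers lie in $Y$, that each $y$ is the center of at most $m$ elements of $X'$, and that $H$ has norm at most $3\eta$ on $\ell^2(Y)$.

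By Lemma~\ref{lem:algebra}(c), there is a self-adjoint $H'$ on $\ell^2(X')$, of propagation at most $\ell\delta$ with $\ell$ a constant, such that
\begin{equation}\label{Hprime}
\|H-H'\oplus0\|\le7\eta.
\end{equation}

{\em Step 2: Cutting the net.}
We partition $Y$ into cores $C_i$ and shells $S_i$ such that
\begin{equation}\label{carve}
{\rm diam}(C_i\cup S_i)\le c\delta,\qquad m\,\#S_i\le\#C_i,\qquad\rho(C_i,C_{i'})>\ell\delta\quad(i\ne i').
\end{equation}
This is the ball growing argument of \cite{Aw}. Enumerate $Y$ and let $y$ be the first point not yet used. Let $N_k$ be the number of unused points at distance at most $k\ell\delta$ from $y$. Since $1\le N_k\le c(1+k\ell)^d$, there is a bounded $k$ with $N_{k+1}\le(1+1/m)N_k$. The $N_k$ points form the next core, and the other $N_{k+1}-N_k$ points form its shell. Repeating this gives \eqref{carve}.

Write $X'=X_C\sqcup X_S$ according to whether the center lies in a core or in a shell. By \eqref{carve}, there is an injection $\iota:X_S\to Y$ that sends the elements with center in $S_i$ into $C_i$. Let $Y_0:=Y\setminus\iota(X_S)$.

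\smallskip
{\em Step 3: Opening a gap.}
Let $H_{CC},H_{CS},H_{SC},H_{SS}$ be the blocks of $H'$. By \eqref{carve}, $H_{CC}$ does not couple different cores. The same is true of $D:=H_{CC}+\eta\,{\rm sgn}\,H_{CC}$, where ${\rm sgn}\,0:=1$, and $\|D^{-1}\|\le1/\eta$. Identify $X_S$ with $\iota(X_S)$. On $\ell^2(X_C)\oplus\ell^2(X_S)\oplus\ell^2(\iota(X_S))\oplus\ell^2(Y_0)$ define
$$
G_t:=\begin{pmatrix}
D&tH_{CS}&0&0\\
tH_{SC}&tH_{SS}&\eta I&0\\
0&\eta I&0&0\\
0&0&0&\eta I
\end{pmatrix},\qquad0\le t\le1.
$$
These operators are self-adjoint and have propagation at most $c\delta$. In the system $G_tv=f$, the third row determines $v_2$, then the first determines $v_1$, the second $v_3$, and the fourth $v_4$. Hence $\|G_t^{-1}\|\le c\eta^{-3}$ for all $t$.

The projections $E_t:=\ONE_{(0,\infty)}(G_t)$ are therefore local. By the Riesz integral formula, $\|E_t-E_{t'}\|\le c|t-t'|$. The operator $G_0$ does not couple different sets $C_i\cup S_i$, so $E_0$ and $I-E_0$ are free. A bounded number of applications of Lemma~\ref{lem:free}(b) shows that $E_1$ and $I-E_1$ are free.

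\smallskip
{\em Step 4: Exact localization.}
By \eqref{Hprime}, $\|G_1-H\|\le8\eta$, and so $\|G_1\|\le2$. Since $|p|\le2^{-6}$ on $[-2,0]$, both $(I-E_1)p(G_1)$ and $E_1p(-G_1)$ have norm at most $2^{-6}$. By the choice of $\eta$, Lemma~\ref{lem:exact} applies to $E_1$ with $\Theta_1=p(H)$, $\Theta_2=I-p(-H)$ and $\eps=1/32$. It gives a local projection $E$ with $\|E-E_1\|\le1/4$ that equals $I$ on $\ker(H-I)$ and $0$ on $\ker(H+I)$. Both $E$ and $I-E$ are free.

Set $P:=P'+UEU^*$. Then $P-P'$ and $P''-P$ are free. If $f\in\Sigma_\lam$, then $HU^*f=U^*f$, so $Pf=P''f=f$. If $f\perp\Sigma_{b\lam}$, then $P'f=0$ and $HU^*f=-U^*f$, so $Pf=0$. \epf

\pfof{Theorem~\ref{thm:narrow}}
Choose $n$ with $b^n\ge b_0$ and put $\Lambda_i:=\lam_*b^i$. The proof of Theorem~\ref{thm:main} gives projections $\tilde P_k$ with $F_{\Lambda_{nk}}\le\tilde P_k\le F_{\Lambda_{n(k+1)}}$ such that $\tilde P_0$ and the successive differences are free. We construct projections $P_i'$, $i\ge n$, with $F_{\Lambda_i}\le P_i'\le F_{\Lambda_{i+1}}$.

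For odd $k$, apply Proposition~\ref{prop:split} to the pair $\tilde P_{k-1},\tilde P_{k+1}$ with $\lam=\Lambda_{nk}$, and call the result $P'_{nk}$. By Lemma~\ref{lem:free}(a), $P'_n$ and the differences $P'_{n(k+2)}-P'_{nk}$ are free. Next, for $nk<i<n(k+2)$ in increasing order, obtain $P'_i$ by applying the proposition to the pair $P'_{i-1},P'_{n(k+2)}$ with $\lam=\Lambda_i$.

Each projection depends on at most $2n+1$ applications, so the constants stay uniform. Thus $P_j:=P'_{n+j}$ satisfies \eqref{MRA} with $\lam_0=\Lambda_n$. In the real case, replace each quasimode by its real or imaginary part; one of the two is again a quasimode. \epf

\subsection{Schauder bases of optimal degree}

\begin{theorem}\label{thm:schauder}
Let $M$ be a closed Riemannian manifold and $L=-\Delta$. Let $\nu_1\le\nu_2\le\dots$ be the eigenvalues of $\sL$, repeated according to multiplicity. For every $\eps>0$ there is a real orthonormal Schauder basis $\{g_k\}$ of $C(M)$ with $g_k\in\Sigma_{(1+\eps)\nu_k}$ for all $k$.
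\end{theorem}

\pf Take a basis from Theorem~\ref{thm:narrow} with $b^2=1+\eps$, and order it by levels. Replace level $0$ by the eigenfunctions in $\Sigma_{\lam_0}$, in increasing order, followed by any real orthonormal basis of the rest of $P_0L^2$. These last functions lie in $\Sigma_{\lam_1}$ and have $\nu_k>\lam_0$. If $g_k$ has level $j\ge1$, then $k>{\rm rank}\,P_{j-1}\ge\dim\Sigma_{\lam_{j-1}}$. Hence $\nu_k>\lam_{j-1}$, while $g_k\in\Sigma_{\lam_{j+1}}$. This proves the spectral bound.

Let $S$ be a partial sum operator ending in level $j\ge3$, and let $S'$ be its part in the levels $j-2,j-1,j$. With $\Theta:=\theta(\sL/\lam_{j-2})$ and $\beta=b$, we have
$$
S=\Theta+S'(I-\Theta).
$$
The operator $\Theta$ is uniformly bounded on $L^\infty$ by \eqref{kernel}, and $S'$ is by \eqref{W2} and \eqref{W3}. Finally, $Sf=f$ eventually for each $f$ in the dense subspace $\bigcup_\lam\Sigma_\lam$ of $C(M)$. \epf

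On a sphere, after a change of $\eps$, this says that $g_k$ is a polynomial of degree at most $(1+\eps)d_k$. Here $d_k$ is the least degree that accommodates $k$ independent polynomials. One cannot take $\eps=0$, since the orthogonal projections onto polynomials of degree at most $n$ are not uniformly bounded on the continuous functions.

\section{Sharpness}

\begin{proposition}\label{prop:sharp}
Let $M=\R$ and $L=-d^2/dx^2$. If a weight $\omega$ fails \eqref{logint}, then no nonzero band limited function is $O(e^{-\omega(|x|)})$. In particular, there is no $(\omega,b)$-basis.
\end{proposition}

\pf A nonzero entire function $f$ of exponential type that is bounded on $\R$ satisfies $\int(1+x^2)^{-1}\log|f(x)|\,dx>-\infty$; see \cite[Chapter III]{Ko}. \epf

It is known that a Landau level has no well localized orthonormal basis; see \cite{LT} and the references there. We place this obstruction at infinitely many scales. The last part of the proof is a commutator argument in the spirit of \cite{Ba}.

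\begin{theorem}\label{thm:counter}
Let $L=(-i\nabla-a)^2$ on $\R^2$, where $a$ is a smooth real vector field with ${\rm curl}\,a=n^2$ on the unit disc centered at $(3n,0)$, for every $n\ge1$. Then \eqref{gauss} holds, but for $1<b<3^{1/4}$ there is no $(\omega,b)$-basis, whatever $\omega$ and $\lam_0$ are.
\end{theorem}

\pf The bound \eqref{gauss} is the diamagnetic inequality. Suppose a basis exists, and let $P_j$ project onto the span of the levels up to $j$. By \eqref{W1}, $F_{\lam_j}\le P_j\le F_{\lam_{j+1}}$. Fix $\alpha>1$ with $\alpha b^2<\sqrt3$, and an integer $k$ with $\alpha b^{2-k}\le1/2$. For large $n$ let $J$ be the least index with $\lam_J\ge\alpha n$. Then $\Pi_n:=P_J-P_{J-k}$ satisfies
\begin{equation}\label{sandwich}
F_{\alpha n}-F_{n/2}\le\Pi_n\le F_{\alpha b^2n}.
\end{equation}

Translate the $n$th disc to the origin, dilate by $n$, and change the gauge. Then $n^{-2}L$ becomes an operator $L_n$ that agrees on $\{|z|<n/2\}$ with the Landau Hamiltonian $L_\infty$ of unit field in the symmetric gauge. As $C_0^\infty$ is a core, $L_n\to L_\infty$ in the strong resolvent sense. The spectrum of $L_\infty$ is $\{1,3,5,\dots\}$. Hence both outer terms of \eqref{sandwich}, and so $\Pi_n$, converge strongly to the projection $\Pi$ onto the lowest eigenspace \cite[Theorems VIII.24--25]{RS}. This space consists of the $L^2$ functions $f(z)e^{-|z|^2/4}$ with $f$ entire.

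After these transformations, the range of $\Pi_n$ has an orthonormal basis $\{\psi_{n,i}\}$ with boundedly many centers $z_{n,i}$ in each unit disc. Uniformly in $n$,
$$
|\psi_{n,i}(z)|+|L_n\psi_{n,i}(z)|\le c_N(1+|z-z_{n,i}|)^{-N}.
$$
Number the centers by increasing modulus, pass to a diagonal subsequence, and discard the indices whose centers escape to infinity. By this bound and elliptic regularity, we may assume that $z_{n,i}\to z_i$ and $\psi_{n,i}\to\psi_i$ in $L^2$. For $f\in C_0^\infty$ the series $\sum_i|\langle f,\psi_{n,i}\rangle|^2$ converges uniformly in $n$, so $\|\Pi f\|^2=\sum_i|\langle f,\psi_i\rangle|^2$. Thus $\{\psi_i\}$ is an orthonormal basis of $\Pi L^2$ with the same decay and separation.

Since $\sum_i|\psi_i(z)|^2=1/(2\pi)$, the set $I_R:=\{i:|z_i|\le R\}$ has at least $cR^2$ elements for large $R$. In the normalized basis $z^le^{-|z|^2/4}$, multiplication by $z$ is the shift with weights $\sqrt{2(l+1)}$. Hence $\|z\psi_i\|^2-\|\Pi\bar z\psi_i\|^2=2$. With $m_{il}:=\langle z\psi_i,\psi_l\rangle$, summation over $I_R$ gives
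$$
2\,\#I_R=\sum_{i\in I_R}\sum_l\big(|m_{il}|^2-|m_{li}|^2\big)=\sum_{i\in I_R}\sum_{l\notin I_R}\big(|m_{il}|^2-|m_{li}|^2\big).
$$
For $l\ne i$ we have $m_{il}=\langle(z-z_i)\psi_i,\psi_l\rangle$, which decays rapidly in $|z_i-z_l|$. So the right side is $O(R)$, a contradiction. \epf

\section{Besov and Triebel-Lizorkin spaces}

In this section $\{\psi_\xi\}$ is any $(\omega,b)$-basis. Constants may depend on it and on the indices. Lemma~\ref{lem:point} is used with any fixed $w$ as in Lemma~\ref{lem:cutoff}.

\subsection{The spaces}
We recall the definitions of \cite{KP}. Fix $x_0\in M$. The test class $\cD$ consists of all $\phi\in\bigcap_mD(L^m)$ for which the seminorms $\|(1+\rho(\cdot,x_0))^\ell L^m\phi\|_\infty$ are finite, and $\cD'$ is its dual. (For bounded $M$, the seminorms $\|L^m\phi\|_2$ used in \cite{KP} are equivalent to these.) By \eqref{kernel}, $g(\sL)$ acts on $\cD$, and by duality on $\cD'$, for even $g\in C_0^\infty(\R)$.

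Let $\varphi_0,\varphi$ be smooth, real and even, supported in $\{|t|\le2\}$ and $\{1/2\le|t|\le2\}$ respectively. Put $\varphi_k(t):=\varphi(2^{-k}t)$ for $k\ge1$, and assume $\sum_k\varphi_k^2\ge c>0$. For $s\in\R$ let
$$
v_\delta(x):=\delta^{-s}\ \hbox{ (classical case)},\qquad v_\delta(x):=|B(x,\delta)|^{-s/d}\ \hbox{ (nonclassical case)}.
$$
The Besov spaces $B^s_{pq}$ and $\tB^s_{pq}$, $0<p,q\le\infty$, consist of the $f\in\cD'$ for which $\{v_{2^{-k}}\varphi_k(\sL)f\}_{k\ge0}$ has finite $\ell^q(L^p)$ quasi-norm. The Triebel-Lizorkin spaces $F^s_{pq}$ and $\tF^s_{pq}$, $p<\infty$, use $L^p(\ell^q)$ instead.

For a sequence $a=\{a_\xi\}$ set
$$
h_j(a):=v_{1/\lam_j}\sum_{\xi\in\cX_j}|a_\xi||B_\xi|^{-1/2}\ONE_{B_\xi}.
$$
The sequence spaces $b^s_{pq},\tilde b^s_{pq},f^s_{pq},\tilde f^s_{pq}$ are defined by the same mixed quasi-norms of $\{h_j(a)\}_{j\ge0}$.

\subsection{Basis decomposition}

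\begin{theorem}\label{thm:BF}
For all the indices above, $f\mapsto\{\langle f,\psi_\xi\rangle\}$ is an isomorphism of $B^s_{pq}$, $\tB^s_{pq}$, $F^s_{pq}$, $\tF^s_{pq}$ onto $b^s_{pq}$, $\tilde b^s_{pq}$, $f^s_{pq}$, $\tilde f^s_{pq}$, respectively. Its inverse is $a\mapsto\sum a_\xi\psi_\xi$, with convergence in $\cD'$. If $p,q<\infty$, then $\{\psi_\xi\}$ is an unconditional basis of each of these spaces.
\end{theorem}

\pf The scheme is that of \cite{FJ,KP}, arranged so as to avoid H\"older continuity. By \eqref{W2} and \eqref{kernel}, for even $g\in C_0^\infty(\R)$, $\xi\in\cX_j$ and $\delta\sim1/\lam_j$, $\delta\le1$,
\begin{equation}\label{gpsi}
|g(\delta\sL)\psi_\xi(x)|\le c_N|B_\xi|^{-1/2}(1+\lam_j\rho(x,x_\xi))^{-N}\quad\hbox{for all }N.
\end{equation}

{\em Distributions.} Let $N_\xi:=\lam_j(1+\rho(x_\xi,x_0))$. Doubling and \eqref{W3} give $|B_\xi|^{\pm1}\le cN_\xi^d$ and $\sum N_\xi^{-d-1}<\infty$. By \eqref{W2}, each seminorm of $\psi_\xi$ grows at most polynomially in $N_\xi$. For $j\ge1$ and any $m$ we can write $\psi_\xi=\lam_j^{-2m}L^mg(\sL/\lam_j)\psi_\xi$, where $g(t)=t^{-2m}$ on $[1/b,b]$. With \eqref{gpsi}, this shows that $\langle\phi,\psi_\xi\rangle$ decays faster than any power of $N_\xi$ for $\phi\in\cD$.

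Hence the coefficient map identifies $\cD$ with the rapidly decreasing sequences and $\cD'$ with the sequences of polynomial growth, and the expansions converge in these spaces. The four sequence spaces consist of sequences of polynomial growth. So it remains to compare the quasi-norms of $f\in\cD'$ and of $a=\{\langle f,\psi_\xi\rangle\}$.

Write $j\approx k$ if the frequency band of level $j$ meets the support of $\varphi_k$. In that case $\lam_j\sim2^k$. We have
\begin{equation}\label{fk}
f_k:=\varphi_k(\sL)f=\sum_{j\approx k}\sum_{\xi\in\cX_j}a_\xi\varphi_k(\sL)\psi_\xi,
\end{equation}
and by \eqref{gpsi} the series converges absolutely, with a majorant of polynomial growth. Fix $0<r<\min\{1,p,q\}$. By the maximal inequalities of \S2.1, it suffices to prove
\begin{equation}\label{two}
v_{2^{-k}}|f_k|\le c\sum_{j\approx k}\cM_rh_j(a),\qquad h_j(a)\le c\sum_{k\approx j}\cM_r(v_{2^{-k}}f_k).
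\end{equation}
We use throughout that $v_\delta(y)\le c(1+\rho(x,y)/\delta)^{|s|}v_{\delta'}(x)$ for $\delta'\sim\delta$.

\smallskip
{\em The first inequality.} By \eqref{fk}, \eqref{gpsi} and $r\le1$,
$$
(v_{2^{-k}}|f_k|)(x)^r\le c\sum_{j\approx k}\sum_{\xi\in\cX_j}(1+\lam_j\rho(x,x_\xi))^{-2d-1}\frac1{|B_\xi|}\int_{B_\xi}h_j(a)^r\,d\mu.
$$
Now apply \eqref{W3} and \eqref{max}.

\smallskip
{\em The second inequality.} Let $\delta=2^{-k}$, $g\in\Sigma_{2/\delta}$ and $I(x):=\|e^{-\kappa\phi_x}g\|$. Apply \eqref{point} to $T=\theta(\delta\sL/2)$ and $u=g$. Together with the subadditivity of $w$, this gives
$$
e^{-\kappa\phi_x(y)}|g(y)|\le c|B(y,\delta)|^{-1/2}e^{-\kappa\phi_x(y)}I(y)\le c|B(y,\delta)|^{-1/2}I(x).
$$
Consequently
$$
I(x)^2\le cI(x)^{2-r}\int_M|B(y,\delta)|^{r/2-1}e^{-r\kappa\phi_x(y)}|g(y)|^rd\mu(y).
$$
As $I(x)$ is finite, we conclude that for all $N$
$$
|g(x)|^r\le c_N\int_M\frac{|g(y)|^r\,d\mu(y)}{|B(y,\delta)|(1+\rho(x,y)/\delta)^N}.
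$$
This applies to the partial sums of \eqref{fk}, and hence to $f_k$ by dominated convergence. With \eqref{max} it yields the Peetre type estimate
$$
v_\delta(y)|f_k(y)|\le c(1+\rho(x,y)/\delta)^{(2d+1)/r}\cM_r(v_\delta f_k)(x).
$$
Let $\tilde\varphi_k:=\varphi_k/\sum_i\varphi_i^2$. Then $a_\xi=\sum_{k\approx j}\langle f_k,\tilde\varphi_k(\sL)\psi_\xi\rangle$. So the last estimate and \eqref{gpsi} give, for $x\in B_\xi$,
$$
v_{1/\lam_j}(x)|a_\xi||B_\xi|^{-1/2}\le c\sum_{k\approx j}\cM_r(v_{2^{-k}}f_k)(x).
$$
By \eqref{W3}, this proves \eqref{two}.

If $p,q<\infty$, the unit vectors are an unconditional basis of the sequence spaces, and the last claim follows. \epf

\subsection{Application to nonlinear approximation}
Let $\Omega_n$ be the set of linear combinations of at most $n$ of the $\psi_\xi$, and let $\sigma_n(f)_p:=\inf_{g\in\Omega_n}\|f-g\|_p$.

\begin{theorem}\label{thm:nonlinear}
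Let $1<p<\infty$, $s>0$ and $1/\tau=s/d+1/p$. Then, for $n\ge1$,
\begin{align*}
\sigma_n(f)_p&\le cn^{-s/d}\|f\|_{\tB^s_{\tau\tau}},&&f\in\tB^s_{\tau\tau},\\
\|g\|_{\tB^s_{\tau\tau}}&\le cn^{s/d}\|g\|_p,&&g\in\Omega_n.
\end{align*}
\end{theorem}

The argument for wavelets on $\R^n$ \cite{DJP} rests on the geometric decay of the volumes of nested cubes. The next lemma supplies this decay without reverse doubling.

\begin{lemma}\label{lem:geom}
For $\gamma>0$ and finite $\Lambda\subset\cX$,
$$
\sum_{\xi\in\Lambda}|B_\xi|^{-\gamma}\ONE_{B_\xi}\le c_\gamma\max_{\xi\in\Lambda}|B_\xi|^{-\gamma}\ONE_{B_\xi}.
$$
\end{lemma}

\pf Fix $x$. Let $\xi_1,\dots,\xi_n$ have levels $j_1<\dots<j_n$, with $x\in B_{\xi_i}$ for all $i$, and put $r_i:=1/\lam_{j_i}$. By \eqref{W3} and \eqref{D2}, it suffices to show that $|B(x,r_1)|\ge(1+c)|B(x,r_n)|$ once $n$ exceeds a constant.

Suppose some $y$ has $2r_n\le t:=\rho(x,y)<r_1/2$. Then $B(y,t/2)$ lies in $B(x,r_1)\setminus B(x,r_n)$ and has measure at least $c|B(x,r_n)|$, so the claim holds.

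Otherwise $B(x,r_1/2)\subset B(x,2r_n)$. By \eqref{W2}, all but a bounded number of the $\psi_{\xi_i}$ have at least half of $\int|\psi_{\xi_i}|^2$ in this ball. They are orthonormal in $\Sigma_{b/r_n}$. Hence $n\le c+2\|\ONE_{B(x,2r_n)}F_{b/r_n}\|_\HS^2\le c$, by \eqref{HS}. \epf

\pfof{Theorem~\ref{thm:nonlinear}}
Put $\alpha_\xi:=|a_\xi||B_\xi|^{1/p-1/2}$. By Theorem~\ref{thm:BF} and \eqref{W3}, the $\tB^s_{\tau\tau}$ quasi-norm of $\sum a_\xi\psi_\xi$ is equivalent to $\|\alpha\|_{\ell^\tau}$.

Let $g=\sum_{\xi\in\Lambda}a_\xi\psi_\xi$ with $\#\Lambda\le n$. By \eqref{W2}, $|a_\xi||B_\xi|^{-1/2}\ONE_{B_\xi}\le c\cM g$. Lemma~\ref{lem:geom} and H\"older's inequality give
\begin{align*}
\sum_{\xi\in\Lambda}\alpha_\xi^\tau
&\le c\int_M(\cM g)^\tau\sum_{\xi\in\Lambda}|B_\xi|^{\tau/p-1}\ONE_{B_\xi}\,d\mu\\
&\le c\int_M(\cM g)^\tau\Big(\sum_{\xi\in\Lambda}|B_\xi|^{-1}\ONE_{B_\xi}\Big)^{1-\tau/p}d\mu
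\le c\|g\|_p^\tau\,n^{1-\tau/p}.
\end{align*}
This is the Bernstein estimate.

Next, $|\psi_\xi|\le c|B_\xi|^{-1/2}\cM_{1/2}\ONE_{B_\xi}$. By the Fefferman-Stein inequality and Lemma~\ref{lem:geom},
$$
\|g\|_p\le c\max_{\xi\in\Lambda}\alpha_\xi\,\Big\|\sum_{\xi\in\Lambda}|B_\xi|^{-1/p}\ONE_{B_\xi}\Big\|_p\le c\,n^{1/p}\max_{\xi\in\Lambda}\alpha_\xi.
$$
Given $f\in\tB^s_{\tau\tau}$, arrange the $\alpha_\xi$ in decreasing order. The $i$th of them is at most $i^{-1/\tau}\|\alpha\|_{\ell^\tau}$. Applying the last bound to the blocks $2^kn<i\le2^{k+1}n$, we obtain
$$
\sigma_n(f)_p\le c\sum_{k\ge0}(2^kn)^{1/p-1/\tau}\|\alpha\|_{\ell^\tau}\le cn^{-s/d}\|f\|_{\tB^s_{\tau\tau}}.
$$
This is the Jackson estimate. \epf

\end{document}
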